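\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\def\d{\partial}
\def\H{\mathcal H}
\def\G{\mathcal G}
\def\s{\sigma}
\def\Z{\mathbb Z}
\newcommand{\Lk}{\operatorname{Lk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}
\numberwithin{equation}{section}

\begin{document}
\title[Relative hyperbolicity from angles]
{Relative strict hyperbolization and relative hyperbolicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belegradek's theorem that relative strict
hyperbolization produces non-elementary relatively hyperbolic groups.
The proof does not need to know in advance that the peripheral subgroups
inject, and it uses no criterion for fineness. Both properties are read off
from the comparison inequality for angles at a vertex.
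\end{abstract}
\maketitle

\section{Introduction}
\label{sec: intro}

Charney and Davis~\cite{CD} showed how to replace a finite simplicial complex
by a locally $CAT(-1)$ complex with the same links. The relative form of their
construction~\cite{CD, DJW} starts from a finite connected simplicial complex
$K$ and a nonempty subcomplex $L$. One cones off each component of $L$,
hyperbolizes the resulting complex $P$, and deletes a small open ball about each
cone point. What remains is a compact space $R_K$, and the boundaries of the
deleted balls form a copy $R_L$ of $L$. This is a standard source of aspherical
manifolds with prescribed boundary. Deleting the balls destroys the curvature
bound, but the fundamental group retains a trace of it.

\begin{thm}[Belegradek~\cite{Bel}]\label{thm: main}
Every component of $R_L$ is incompressible in $R_K$. The group $\pi_1(R_K)$ is
hyperbolic, in the sense of Bowditch, relative to those fundamental groups of
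components of $R_L$ that are infinite, and it is non-elementary. If none of
them is infinite, then $\pi_1(R_K)$ is a non-elementary hyperbolic group.
\end{thm}

Here $P$ is understood to contain a $2$-simplex, as it tacitly is
in~\cite{Bel}. This matters only for the word ``non-elementary'', which fails
when $K$ is a segment and $L$ is an endpoint.

A statement of this kind goes back to Gromov~\cite[p.~257]{Gro}, and
Szczepa\'nski~\cite{Szc} obtained relative hyperbolicity in the weaker sense of
Farb. The proof in~\cite{Bel} imports two results of
Davis--Januszkiewicz--Weinberger~\cite{DJW}, transposed from piecewise Euclidean
to piecewise hyperbolic complexes. The first is that $R_L$ is incompressible,
which is proved in an auxiliary covering space of $R_K$ (see
also~\cite[Section 3.2]{LR}). The second is that the universal cover of $R_K$
becomes $CAT(-1)$ when warped cones are glued to it. The $1$-skeleton of that
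space is then shown to be fine by combining a criterion of
Bowditch~\cite[Proposition 2.1]{Bow} with nearest point projections to the
cones. For this last step one could also use the criterion of
Belegradek--Hruska~\cite{BelHru}, whose proof involves projections, nerves and
bounded penetration, or deduce fineness from an isoperimetric inequality as
in~\cite[Proposition 2.50]{GM} and~\cite{MP}.

We keep the $CAT(-1)$ space and the graph of~\cite{Bel}, and shorten the
argument about them in three ways.
\begin{itemize}
\item
Curvature comes first. We cone off the lifts of $R_L$ in the universal cover
without asking which covers of the components of $L$ they are. Unique path
lifting shows that the result is $CAT(-1)$ in any case.
\item
Incompressibility becomes a consequence. Directions of geodesics retract the
universal cover onto each lift, so the lifts are simply connected. No auxiliary
cover is needed.
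\item
Fineness is checked from its definition. An edge that misses a vertex subtends
an angle less than $\pi$ there. Hence a circuit of length $k$ has all its angles
less than $(k-2)\pi$, which leaves finitely many ways to continue it at each
step.
\end{itemize}
Thus no result of~\cite{DJW} or~\cite{Bow} is used, and warped products,
convexity of the cones and isoperimetric inequalities do not appear. The inputs
are the basic properties of strict hyperbolization and textbook facts
from~\cite{BH}, chiefly the link condition, on which strict hyperbolization
already rests.

The individual devices have precedents. Retracting onto a link is the idea
of~\cite[Lemma 2.2]{DJW}, and passing the $CAT(1)$ condition to covers of links
also underlies~\cite[Section 2]{DJW}. Our direction map is an infinitesimal form
of the projection in~\cite{Bel}. Counting paths with bounded angles is familiar
for combinatorial angles in fine graphs~\cite[Section 2.3]{DY}. The argument
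that the group is non-elementary is the one in~\cite{Bel}.

Sections~\ref{sec: rel strict} and~\ref{sec: basics} list the inputs, and
Section~\ref{sec: proof} contains the whole proof. In
Section~\ref{sec: variations} we note that it applies to other complexes and to
all peripheral fillings.

\section{Relative strict hyperbolization}
\label{sec: rel strict}

Let $P$ be as above, and let $Z=\H(P)$ be its strict hyperbolization. We need
three features of the construction; see~\cite[Section 7]{CD} and~\cite{DJ}, or
the summary in~\cite[Section 2]{Bel}.
\begin{itemize}
\item[(H1)]
$Z$ is a finite connected piecewise hyperbolic complex, and it is locally
$CAT(-1)$.
\item[(H2)]
The cone points of $P$ give distinct vertices $v_1,\dots,v_r$ of $Z$, whose links
are PL homeomorphic to the corresponding components of $L$.
\item[(H3)]
A subcomplex $J$ of $P$ gives a locally convex subcomplex $\H(J)$ of $Z$. If
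$\s$ is a $2$-simplex, then $\H(\s)$ is a compact connected surface with
nonempty boundary $\H(\d\s)$.
\end{itemize}
By definition $R_K$ is the complement in $Z$ of small open balls about the
$v_i$, and $R_L$ is the union of their boundary spheres.

Subdivide $Z$, without changing its metric, so that it is simplicial and no two
of the $v_i$ are adjacent. Let $Y$ be the union of the simplices that contain no
$v_i$, and let $L_i\subset Y$ be the link of $v_i$. Then $Z$ is $Y$ with a cone
attached along each $L_i$. As $Z$ and the $L_i$ are connected, so is $Y$.
Pushing radially away from the $v_i$ is a homotopy equivalence $R_K\to Y$ that
carries the components of $R_L$ homeomorphically onto the $L_i$. We may
therefore work with $G=\pi_1(Y)$ and the inclusions $L_i\subset Y$.

\section{Polyhedral complex basics}
\label{sec: basics}

Let $X$ be a connected simplicial complex, not necessarily locally finite, glued
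isometrically from simplices of constant curvature $\kappa=\pm1$ of finitely many
isometry types. With its intrinsic metric, $X$ is a complete geodesic
space~\cite[I.7.19]{BH}. Straight segments from a vertex $v$ identify its link
$\Lk(v)$ with the space of unit vectors at $v$. This makes $\Lk(v)$ a piecewise
spherical complex. We write $d_v$ for its intrinsic metric, which is infinite
between different components.
\begin{itemize}
\item[(B1)]
For $\kappa=-1$, the complex $X$ is locally $CAT(-1)$ if and only if all its
vertex links are $CAT(1)$. If it is also simply connected, then it is
$CAT(-1)$~\cite[II.5.2, II.5.4]{BH}.
\item[(B2)]
For $\kappa=1$, the complex $X$ is $CAT(1)$ if and only if geodesics of length
less than $\pi$ are determined by their endpoints~\cite[II.5.4]{BH}.
\item[(B3)]
In a $CAT(-1)$ space a local geodesic is the unique geodesic between its
endpoints. In a $CAT(1)$ space this holds for local geodesics of length less
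than $\pi$~\cite[II.1.4]{BH}.
\end{itemize}
Now let $\kappa=-1$ and suppose that $X$ is $CAT(-1)$. Straight segments in
simplices are local geodesics, so they are geodesics by (B3). For a vertex $v$
and a point $x\neq v$, let $\rho_v(x)\in\Lk(v)$ be the initial direction of the
geodesic $[v,x]$.
\begin{itemize}
\item[(B4)]
The Alexandrov angle between $[v,x]$ and $[v,y]$ is the link distance truncated
at $\pi$~\cite[I.7.16]{BH}, and it is at most the Euclidean comparison
angle~\cite[II.1.7]{BH}:
\begin{equation}\label{eq: angle}
\min\{\pi,\ d_v(\rho_v(x),\rho_v(y))\}\le\overline{\angle}_v(x,y).
\end{equation}
\item[(B5)]
The $1$-skeleton of $X$ is quasi-isometric to $X$, and hence is a hyperbolic
graph~\cite[III.H.1.2, III.H.1.9]{BH}.
\end{itemize}
We recall the reason for the quasi-isometry. The barycentric coordinates on $X$
have a common Lipschitz constant, and at each point one of them is at least
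$1/(\dim X+1)$. So for some $\lambda>0$ every $\lambda$-ball lies in the open
star of a vertex. Following a geodesic of length $\ell$ between two vertices
through such stars gives an edge path with at most $\ell/\lambda+1$ edges. The
remaining estimates hold because simplices have bounded diameter.

\section{Proving relative hyperbolicity}
\label{sec: proof}

A {\it circuit} in a graph is an embedded edge loop. The graph is {\it fine} if,
for every $k$, no edge lies on infinitely many circuits of length $k$. Following
Bowditch~\cite[Definition 2]{Bow}, a group is {\it hyperbolic relative to}
finitely generated infinite subgroups $H_1,\dots,H_m$ if it acts on a connected
fine hyperbolic graph so that
\begin{itemize}
\item edges have finite stabilizers and fall into finitely many orbits;
\item the stabilizers of the vertices of infinite valency are exactly the
conjugates of the $H_i$.
\end{itemize}
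The group is {\it non-elementary} if it is not finite, not virtually $\Z$, and
not one of the $H_i$.

Let $p\co\tilde Y\to Y$ be the universal cover. For each $i$, attach a cone to
$\tilde Y$ along every component of $p^{-1}(L_i)$, and call the resulting
simplicial complex $X$. Since $\tilde Y$ is simply connected and the cones have
connected bases, $X$ is simply connected by van Kampen's theorem. Extend $p$ to
a simplicial map $q\co X\to Z$ by sending the apex of each cone to the
corresponding $v_i$. This map is injective on simplices, and we give each
simplex the metric of its image. The deck group $G$ acts on $X$ with quotient
map $q$.

At a vertex of $\tilde Y$, the map $q$ induces an isomorphism of links. The link
of an apex is the base of its cone, so it is a connected cover of some $L_i$.

\begin{lem}\label{lem: cat}
$X$ is $CAT(-1)$.
\end{lem}
\begin{proof}
By (H1) and (B1) the vertex links of $Z$ are $CAT(1)$, and it suffices to prove
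the same for the link $\Lambda$ of an apex. Two geodesics in $\Lambda$ of length
less than $\pi$ with common endpoints project to local geodesics in $L_i$ with
common endpoints. The projections coincide by (B3), so the two geodesics
coincide by unique path lifting. Now apply (B2).
\end{proof}

\begin{lem}\label{lem: direction}
Let $v$ be a vertex of $X$.
\begin{itemize}
\item[(a)] The map $\rho_v\co X\setminus\{v\}\to\Lk(v)$ is a continuous
retraction.
\item[(b)] If $x$ and $y$ are adjacent vertices other than $v$, then
$d_v(\rho_v(x),\rho_v(y))<\pi$.
\end{itemize}
\end{lem}
\begin{proof}
Straight segments are geodesics, so $\rho_v$ is the identity on $\Lk(v)$. The
right side of~\eqref{eq: angle} tends to $0$ as $y\to x$, which gives (a). In
(b) the edge $xy$ is the only geodesic from $x$ to $y$, and it misses $v$. Hence
$d(x,y)<d(x,v)+d(v,y)$, and the right side of~\eqref{eq: angle} is less than
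$\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Each component $\Lambda$ of $p^{-1}(L_i)$ is the link of an apex $v$, and
$\Lambda\subset\tilde Y\subset X\setminus\{v\}$. By
Lemma~\ref{lem: direction}(a), $\Lambda$ is a retract of $\tilde Y$, so it is
simply connected. Therefore $L_i$ is incompressible in $Y$. Write
$H_i=\pi_1(L_i)\le G$; this is a finitely generated group.

Let $\G$ be the $1$-skeleton of $X$. It is connected, and it is hyperbolic by
(B5). To see that it is fine, let $x_0,\dots,x_{k-1}$ be the vertices of a
circuit, indexed modulo $k$, and put $v=x_j$. The rest of the circuit joins
$x_{j+1}$ to $x_{j-1}$ by $k-2$ edges that miss $v$. Summing
Lemma~\ref{lem: direction}(b) over these edges gives
\[
d_v(x_{j-1},x_{j+1})<(k-2)\pi .
\]
Since $\Lk(v)$ covers a finite complex, a ball in it contains only finitely many
vertices. So $x_{j-1}$ and $x_j$ leave finitely many choices for $x_{j+1}$. By
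induction on $j$, the edge $x_0x_1$ lies on finitely many circuits of length $k$.

The orbits of edges of $\G$ correspond to the edges of $Z$. An element of $G$
that preserves an edge fixes both of its ends, because $q$ is injective on the
edge. One of the ends lies in $\tilde Y$, so the element is trivial. Vertices of
$\tilde Y$ have finite valency and trivial stabilizers. The stabilizers of the
apexes over $v_i$ are the conjugates of $H_i$. Each is the deck group of the
corresponding cover $\Lambda\to L_i$, so it is infinite exactly when the apex
has infinite valency. Thus $G$ is hyperbolic relative to the infinite $H_i$. If
there are none, then $\G$ is locally finite and the action is proper and
cocompact, so $G$ is a hyperbolic group.

Finally, let $\s$ be a $2$-simplex of $P$. By (H1) and (H3) the piecewise
hyperbolic surface $\H(\s)$ has angles at least $2\pi$ at interior vertices and
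at least $\pi$ at boundary vertices. By Gauss--Bonnet its Euler characteristic is
negative, so its fundamental group is free nonabelian. This group injects into
$\pi_1(Z)$ by local convexity~\cite[II.4.14]{BH}. The homomorphism
$G\to\pi_1(Z)$ is onto and kills every $H_i$. Hence $G$ is not finite, not
virtually $\Z$, and not one of the $H_i$.
\end{proof}

\section{Variations of the argument}
\label{sec: variations}

\begin{rmk}
Apart from its last paragraph, the proof used only (H1) and the connectedness of
the $L_i$. So let $Z$ be any finite connected piecewise hyperbolic locally
$CAT(-1)$ complex, and remove any set of vertices with nonempty connected links.
Then these links are incompressible in the complement, and its fundamental group
is hyperbolic relative to the infinite ones among their fundamental groups.
\end{rmk}

\begin{rmk}
Since Lemma~\ref{lem: cat} is indifferent to which covers occur as links, the
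proof also handles every peripheral filling. Take arbitrary normal subgroups
$N_i$ of $H_i$, and let $N$ be the normal closure of their union in $G$. Then
$H_i\cap N=N_i$, and $G/N$ is hyperbolic relative to the infinite ones among the
$H_i/N_i$. For a general relatively hyperbolic group this is guaranteed only
when the $N_i$ avoid a certain finite set~\cite{Osi}; see also~\cite{GM}.

Indeed, build $X$ from $\tilde Y/N$ in place of $\tilde Y$. It is still simply
connected, because the cones kill the conjugates of the $N_j$, which generate
$N$. Both lemmas and the verification of Bowditch's definition apply unchanged,
and the apex stabilizers are the conjugates of the groups $H_i/(H_i\cap N)$. Let
$v$ be an apex whose link has fundamental group $H_i\cap N$. Then $\rho_v$ induces
a retraction $N\to H_i\cap N$. As $\rho_v$ is defined on all the other cones, this
retraction kills the conjugates of the $N_j$ that are carried by their bases.
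The remaining conjugates have the form $nN_in^{-1}$ with $n\in N$, and they map
into $N_i$ because $N_i$ is normal in $H_i$. Hence $H_i\cap N=N_i$.
\end{rmk}

\end{document}
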